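# A direct proof of the Lin–Ng classification of extensions by the Razak–Jacelon algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all eight parts of the Lin–Ng theorem on essential extensions by the Razak–Jacelon algebra $\mathcal W$. The main device is that a representation of a nuclear algebra on a Hilbert module over a purely infinite simple corona embeds isometrically, though not adjointably, into every essential extension. Classification by $KK$ then follows from the standard descriptions of $KK$-theory. We use no absorption theorem, stable uniqueness theorem, Kirchberg–Phillips theorem or AF-embedding theorem.

## 1. The theorem and what is new

Let $\operatorname{tr}$ be the tracial state of $\mathcal W$, and let $\pi:M(\mathcal W)\to Q(\mathcal W)=M(\mathcal W)/\mathcal W$ be the quotient map. An *essential extension* is a monomorphism $\tau:A\to Q(\mathcal W)$. Write $\sim^u$ for conjugacy by unitaries of $M(\mathcal W)$, and $\mathrm{Ext}^u(A,\mathcal W)$ for the set of classes. The sum is
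$$\tau_1\dotplus\tau_2=s_1\tau_1(\cdot)s_1^*+s_2\tau_2(\cdot)s_2^*,$$
where $s_1,s_2$ are isometries with orthogonal ranges. An extension is *trivial* if it lifts to a homomorphism into $M(\mathcal W)$.

A *block system* is a sequence of nonzero orthogonal hereditary subalgebras $\mathcal W_n\subset\mathcal W$ such that $\sum x_n$ converges strictly for every bounded sequence $x_n\in\mathcal W_n$. The extension $\tau$ is *quasidiagonal* if, for some block system, every $\tau(a)$ lifts to such a sum. It is *trivial and diagonal* if it lifts to $\sum\sigma_n$ with homomorphisms $\sigma_n:A\to\mathcal W_n$.

Let $T_f(A)$ be the set of faithful tracial states, and $t_*:K_0(A)\to\mathbb R$ the map induced by $t$. Put $\ker\rho_{f,A}=\bigcap_{t\in T_f(A)}\ker t_*$.

**Theorem A** (Lin–Ng [LN, Theorems 1.1 and 8.3]). *Let $A\ne0$ be a separable nuclear C\*-algebra which satisfies the UCT and embeds in $\mathcal W$. All extensions below are essential.*

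1. *$\tau_1\sim^u\tau_2$ if and only if $KK(\tau_1)=KK(\tau_2)$.*
2. *$\Lambda[\tau]=KK(\tau)$ defines a group isomorphism $\mathrm{Ext}^u(A,\mathcal W)\to KK(A,Q(\mathcal W))\cong\mathrm{Hom}(K_0(A),\mathbb R)$.*
3. *$\tau$ is trivial and diagonal if and only if $KK(\tau)=0$. These extensions form one class, the neutral element.*
4. *$\tau$ is trivial if and only if $\tau_{*0}=r\,t_*$ for some $t\in T_f(A)$ and $r\in(0,1]$.*
5. *The image under $\Lambda$ of the trivial classes is $\{r\,t_*:t\in T_f(A),\ r\in(0,1]\}$.*
6. *All quasidiagonal extensions are trivial and unitarily equivalent.*
7. *If $\ker\rho_{f,A}=K_0(A)$, then $\tau$ is trivial if and only if $KK(\tau)=0$, and all trivial extensions are unitarily equivalent.*
8. *Otherwise, some trivial extensions are not quasidiagonal, and not all trivial extensions are unitarily equivalent.*

*In (4) and (5) one may equally allow $r=0$.*

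### Earlier proofs

The proof in [LN] uses stable uniqueness theorems, exponential length estimates and the Gong–Lin classification of stably projectionless algebras. For (4) it uses Schafhauser's AF-embedding theorem [Sc]. It takes $K_1(M(\mathcal W))=0$ from [Ng].

The shortest route to (1) and (2) that I know is due to Gabe, Lin and Ng [GLN], who treat all simple ideals with continuous scale and also give more general splitting criteria. Ng and Wang [NW1, NW2] extend their classification. This route quotes the Kirchberg–Phillips classification of embeddings, in the form of [Ga, Theorems A and B]. It then converts asymptotic unitary equivalence into unitary equivalence by [PW, Proposition 1.4].

### What is new

The contribution is the proof. We derive Theorem A from the following two results.

**Theorem B.** *Let $B$ be a σ-unital C\*-algebra whose corona $Q=M(B)/B$ is purely infinite and simple. Let $A$ be a nonunital separable nuclear C\*-algebra which embeds in $Q$. Then $\tau\mapsto KK(\tau)$ is a bijection from the monomorphisms $A\to Q$, modulo conjugacy by unitaries of $Q$, onto $KK(A,Q)$.*

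**Theorem C.** *Let $C$ be a unital separable nuclear C\*-algebra with a faithful tracial state $t$. There is a unital homomorphism $\Phi:C\to M(\mathcal W)$ such that $\operatorname{tr}\circ\Phi=t$ and $\pi\circ\Phi$ is injective.*

Theorem B is essentially the classification theorem of [GLN]. Here both existence and uniqueness come from one embedding result, Proposition 4, which replaces [Ga] and [PW]. Theorem C is proved using Connes' theorem in place of [Sc], without the UCT. We also give a short proof that $K_1(M(\mathcal W))=0$. No result of [LN], [GLN], [NW1] or [NW2] is used.

## 2. Results used

We use these standard tools freely: the completely positive approximation property, Choi–Effros lifting, quasicentral approximate units, Kasparov's stabilisation theorem, and Morita invariance of $K$-theory. "C.p.c." means completely positive and contractive. We write $\mathbb L(H)$ and $\mathbb K(H)$ for the adjointable and compact operators on a Hilbert module $H$.

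**$KK$-theory** [Bl, §§17.6 and 18.5]. Let $A$ be separable and $Q$ be σ-unital.

- **(K1)** A Kasparov module representing $0\in KK(A,Q)$ becomes, after adding a degenerate module, operator homotopic to a degenerate module.
- **(K2)** Put $K=\mathbb K(\ell^2(Q))$. Every element of $KK(A,K)\cong KK(A,Q)$ is the class $[\beta,\gamma]$ of two homomorphisms $A\to\mathbb L(\ell^2(Q))$ which agree modulo $K$. If both take values in a unital C\*-subalgebra $E\supset K$, the image of this class in $KK(A,E)$ is $KK(\beta)-KK(\gamma)$.

**Pure infiniteness** [Cu]. A unital purely infinite simple algebra $Q$ contains isometries $s_1,s_2,\dots$ with orthogonal ranges. For $0\ne e\in Q_+$ there is $x$ with $x^*ex=1$. Also $U(Q)/U_0(Q)\cong K_1(Q)$.

**The algebra $\mathcal W$.** For a countably generated Hilbert $\mathcal W$-module $H$, the induced trace on $\mathbb L(H)_+$ is
$$\operatorname{Tr}_H(T)=\sup\Big\{\sum_{i=1}^r\operatorname{tr}\langle\xi_i,T\xi_i\rangle:\ r\ge1,\ \big\|[\langle\xi_i,\xi_j\rangle]_{i,j}\big\|<1\Big\}.\tag{2.1}$$
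It is additive over countable direct sums. Put $\dim H=\operatorname{Tr}_H(1)$. For $H=\mathcal W^k$ we get the usual unnormalised trace $\operatorname{Tr}$ on $M_k(M(\mathcal W))$, which is faithful and strictly continuous on bounded sets.

- **(W1)** $\mathcal W$ is simple, separable and stably projectionless, has a unique tracial state, and $K_*(\mathcal W)=0$ [Ra, Ja].
- **(W2)** For each $d\in(0,\infty)$ there is, up to isomorphism, exactly one countably generated module $H$ of dimension $d$, and $\mathbb K(H)\cong\mathcal W$ [Na].
- **(W3)** $Q(\mathcal W)$ is purely infinite and simple, because $\mathcal W$ has continuous scale [Li].

**Connes' theorem** [Co]. If $t$ is a tracial state on a unital separable nuclear algebra $C$, then $\pi_t(C)''$ is hyperfinite. Hence $C$ has a unital trace-preserving homomorphism into every II$_1$ factor.

## 3. Embedding Hilbert modules in a corona

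In §§3–4, $B$ and $Q$ are as in Theorem B, and $\pi:M(B)\to Q$ is the quotient map. Throughout, $C$ is unital, separable and nuclear.

The first three lemmas use known techniques. Lemmas 1 and 2(b) are forms of Pedersen's results on annihilators and derivations [Pe]; see also [FH]. Lemma 2(a) is a several-variable form of a computation in [NW2, §2], credited there to Kucerovsky and Ng. Combining nuclearity with pure states, as we do below, is Kirchberg's method [Rø, §6.3].

**Lemma 1.** *If $h\in Q_+$ is not invertible, there is an isometry $v\in Q$ with $hv=0$.*

*Proof.* Take a positive lift $\hat h$ and a strictly positive $k\in B$. Then $c=\hat h+k$ is not invertible. Zero is not isolated in its spectrum, since the corresponding spectral projection would annihilate $k$. Using functions of $c$ with disjoint supports near zero, choose orthogonal norm-one elements $b_n\in B_+$ with $\|b_ncb_n\|\le4^{-n}$.

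Then $\|k^{1/2}b_n\|\le 2^{-n}$ and $\|\hat h^{1/2}b_n\|\le2^{-n}$. So $Y=\sum b_n$ converges strictly and $\hat hY\in B$. As $b_n\to0$ strictly and $\|Yb_n\|=1$, we have $Y\notin B$. Choose $x$ with $x^*\pi(Y)^2x=1$, and put $v=\pi(Y)x$. ∎

**Lemma 2.** *Let $\mathcal X\subset Q$ be separable.*

*(a) Let $x_{k,n}\in Q$ $(k,n\in\mathbb N)$ be bounded in $n$ for each $k$. Suppose that, for all $c\in\mathcal X$ and all $k,l$, we have $x_{k,n}^*cx_{l,m}=0$ when $n\neq m$, and that $x_{k,n}^*cx_{l,n}$ converges. Then there are $x_k\in Q$ with $x_k^*cx_l=\lim_n x_{k,n}^*cx_{l,n}$ for all $c,k,l$.*

*(b) Let $(y_n)$ be a bounded self-adjoint sequence in $Q$ such that $[y_n,c]$ converges for all $c\in\mathcal X$. Then there is $y=y^*\in Q$ with $[y,c]=\lim_n[y_n,c]$ for all $c\in\mathcal X$.*

*Proof.* We may assume $\mathcal X$ is countable. Choose lifts $\hat c$, $X_{k,n}$ and $Y_n=Y_n^*$, bounded in $n$. Let $Z$ denote a lift of whichever limit is under consideration.

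Given countably many bounded sequences $(R_n)$ in $M(B)$, choose a sufficiently sparse quasicentral approximate unit with $e_0=0$ and $e_{n+1}e_n=e_n$. Then $g_n=(e_n-e_{n-1})^{1/4}$ satisfies $\sum g_n^4=1$ and $g_ng_m=0$ for $|n-m|>1$. For each of the given sequences,
$$\|[g_n,R_n]\|\le2^{-n},\qquad\|g_nR_n\|\le\|\pi(R_n)\|+2^{-n}\qquad(n\text{ large}).$$
Apply this to the constant sequences $\hat c$ and $Z$, and to
$$X_{k,n},\quad \hat cX_{k,n},\quad X_{k,n}^*\hat cX_{l,n\pm1},\quad X_{k,n}^*\hat cX_{l,n}-Z,\quad [Y_n,\hat c]-Z.$$

For any bounded $(R_n)$, the series $\sum g_nR_ng_n$ converges strictly, and its sum lies in $B$ if its terms tend to zero. To see this, separate the even and odd terms. Put $X_k=\sum g_nX_{k,n}g_n$ and $Y=\sum g_n^2Y_ng_n^2$. Modulo $B$,
$$X_k^*\hat cX_l\equiv\sum_{|n-m|\le1}g_n^2X_{k,n}^*\hat cX_{l,m}g_m^2\equiv\sum_ng_n^2Zg_n^2\equiv Z,$$
$$[Y,\hat c]\equiv\sum_ng_n^2[Y_n,\hat c]g_n^2\equiv\sum_ng_n^2Zg_n^2\equiv Z.\qquad∎$$

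Fix a set $\Omega$ of pure states of $C$, one for each equivalence class of irreducible representations. Write $(\pi_\omega,\zeta_\omega)$ for the GNS representation and vector. Call a completely positive map $C\to C$ *elementary* if it has the form
$$a\mapsto\sum_{i,j=1}^r\omega(c_i^*ac_j)\,d_i^*d_j\qquad(\omega\in\Omega,\ c_i,d_i\in C).\tag{3.1}$$

**Lemma 3.** *The identity of $C$ is a pointwise norm limit of finite sums $\Theta_n$ of elementary maps.*

*Proof.* By nuclearity it suffices to approximate $\beta\circ\alpha$, where $\alpha:C\to M_r$ and $\beta:M_r\to C$ are completely positive.

The positive functional $[a_{ij}]\mapsto\sum\alpha(a_{ij})_{ij}$ on $M_r(C)$ is a weak\* limit of finite positive combinations of pure states. These are vector states of representations $\pi_\omega\otimes\mathrm{id}_{M_r}$. Since $\zeta_\omega$ is cyclic, $\alpha$ is a limit of finite sums of maps $a\mapsto[\omega(c_i^*ac_j)]$. Finally, the positive matrix $[\beta(e_{ij})]$ is a finite sum of matrices $[d_i^*d_j]$. ∎

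**Proposition 4.** *Let $\theta:C\to Q$ be a monomorphism, not necessarily unital. Let $\gamma:C\to\mathbb L(H)$ be a unital representation on a countably generated Hilbert $Q$-module. Then there is a $Q$-linear map $S:H\to Q$ with*
$$(S\xi)^*S\eta=\langle\xi,\eta\rangle,\qquad S(\gamma(a)\xi)=\theta(a)S\xi.\tag{3.2}$$

*Proof.* For $\omega\in\Omega$ put $I_\omega=\{a:\pi_\omega(a)\zeta_\omega=0\}$. Let $h=\sum2^{-m}a_m^*a_m$, with $(a_m)$ dense in the unit ball of $I_\omega$. As $\omega(h)=0$, the element $\theta(h)+1-\theta(1)$ is not invertible. Lemma 1 gives an isometry $v_\omega$ with $\theta(1)v_\omega=v_\omega$ and $\theta(I_\omega)v_\omega=0$. Since $\ker\omega=I_\omega+I_\omega^*$ [Di, 2.9.1],
$$v_\omega^*\theta(a)v_\omega=\omega(a)1.$$

Let $\omega'\ne\omega$ in $\Omega$, and let $a\in C$. Kadison transitivity [Di, 2.8.3] gives $e=e^*\in C$ such that $\pi_\omega(e)$ fixes $\pi_\omega(a)\zeta_\omega$ and $\pi_{\omega'}(e)\zeta_{\omega'}=0$. Then $a=(1-e)a+ea\in I_\omega+I_{\omega'}^*$, so $v_{\omega'}^*\theta(a)v_\omega=0$.

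Index the elementary summands of the maps $\Theta_n$ by disjoint finite sets $J_n\subset\mathbb N$. Let summand $\nu$ have data $\omega_\nu,c_{\nu j},d_{\nu j}$. The isometries $w_\nu=v_{\omega_\nu}s_\nu$ satisfy
$$w_\nu^*\theta(a)w_\mu=\delta_{\nu\mu}\,\omega_\nu(a)1.$$
There is an inner-product-preserving map $T:H\to Q$: embed $H$ in $\ell^2(Q)$ and apply $(q_m)\mapsto\sum s_mq_m$. For a generating sequence $(\xi_k)$ of $H$, put
$$x_{k,n}=\sum_{\nu\in J_n}\sum_j\theta(c_{\nu j})\,w_\nu\,T(\gamma(d_{\nu j})\xi_k).$$
Then
$$x_{k,n}^*\theta(a)x_{l,m}=\delta_{nm}\langle\xi_k,\gamma(\Theta_n(a))\xi_l\rangle.$$
Taking $a=1$ shows boundedness in $n$. Lemma 2(a) gives $x_k$ with $x_k^*\theta(a)x_l=\langle\xi_k,\gamma(a)\xi_l\rangle$.

The formula $S(\sum\xi_kq_k)=\sum\theta(1)x_kq_k$ preserves inner products, so it is well defined and extends to $H$. It satisfies $(S\xi)^*\theta(a)S\eta=\langle\xi,\gamma(a)\eta\rangle$. Expanding $z^*z$ for $z=\theta(a)S\xi-S(\gamma(a)\xi)$ now gives zero. ∎

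## 4. Proof of Theorem B

For homomorphisms $\phi,\psi:C\to Q$, write $\phi\sim\psi$ if $\psi=v\phi(\cdot)v^*$ for some $v$ with $v^*v=\phi(1)$. If both maps are unital, such a $v$ is unitary. The classes of monomorphisms form a commutative semigroup under $\dotplus$.

**Lemma 5.** *This semigroup, if nonempty, is a group.*

*Proof.* Given monomorphisms $\phi,\theta$, apply Proposition 4 to $\phi\oplus\phi$ on $\phi(1)Q\oplus\phi(1)Q$. The images $v_1,v_2$ of the two generators satisfy $v_i^*v_j=\delta_{ij}\phi(1)$ and $\theta(a)v_i=v_i\phi(a)$.

So $\theta'=(1-v_1v_1^*)\theta$ is a homomorphism and $\theta\sim\phi\dotplus\theta'$. It is injective because $v_2^*\theta'(\cdot)v_2=\phi$. A nonempty commutative semigroup in which $x+z=y$ is always solvable for $z$ is a group. ∎

### Transferring compact perturbations

Suppose $S$ satisfies (3.2), and put $K=\mathbb K(H)$. Assume that $\gamma(a)\notin K$ for $a\neq0$. The map $S$ identifies $H$ with a closed right ideal of $Q$, so it induces a homomorphism
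$$j:K\to Q,\qquad j(\xi\langle\eta,\cdot\rangle)=S\xi\,(S\eta)^*.$$
By (3.2), $j(\gamma(a)k)=\theta(a)j(k)$. We therefore have a homomorphism
$$\rho:E=\gamma(C)+K\to Q,\qquad\rho(\gamma(a)+k)=\theta(a)+j(k).\tag{4.1}$$
Let $D=\{T\in\mathbb L(H):[T,\gamma(C)]\subset K\}$. Unitaries of $D$ normalise $E$.

**Lemma 6.** *If $U\in D$ is a unitary whose image lies in $U_0(D/K)$, then $\rho\circ\operatorname{Ad}U\circ\gamma\sim\theta$.*

*Proof.* Write $U=we^{ix_1}\cdots e^{ix_r}$, with $x_1,\dots,x_r\in D$ self-adjoint and $w\in1+K$ unitary. It suffices to show that $\rho\circ\operatorname{Ad}V\circ\sigma\sim\rho\circ\sigma$ for each factor $V$ and each homomorphism $\sigma:C\to E$. For $V=w\in E$, use $\rho(w)$.

For $V=e^{ix}$, put $\delta=[x,\cdot]$, which maps $E$ into $K$. The set $E_0=\bigcup_{m\ge0}\delta^m(\sigma(C))$ is separable and $\delta$-invariant. Choose a sequential approximate unit $(h_n)$ of $K$ which is quasicentral for $E_0$. For $b\in E_0$,
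$$[j(h_nxh_n),\rho(b)]=\rho([h_nxh_n,b])\longrightarrow\rho(\delta(b)).$$
Lemma 2(b) gives $y=y^*\in Q$ with $[y,\rho(b)]=\rho(\delta(b))$ on $E_0$. Iterating and summing the exponential series gives
$$e^{iy}\rho(b)e^{-iy}=\rho(e^{ix}be^{-ix})\qquad(b\in E_0).\qquad∎$$

Now let $C=\tilde A$. Since $A$ is an essential ideal of $C$, monomorphisms $A\to Q$ extend to unital monomorphisms $C\to Q$. Conjugate maps have the same $KK$-class, so it remains to prove injectivity and surjectivity.

### Injectivity

The use of (K1) here follows an idea of Dadarlat and Eilers [DE]. Let $\phi,\psi:C\to Q$ be the unital extensions of two monomorphisms with the same class. By split exactness, $KK(\phi)=KK(\psi)$ in $KK(C,Q)$.

Apply (K1) to the Kasparov module with even part $(Q,\phi)$, odd part $(Q,\psi)$ and operator $0$. Compressing by the image of $1_C$, we may take all representations to be unital. The operator of a unital degenerate module identifies its even and odd parts. So the added module consists of two copies of one representation $\gamma_0$ on a module $H_0$. By adding a further degenerate module, we may assume that $\gamma_0$ contains the infinite repeat of $\phi$.

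On $H=Q\oplus H_0$ put $\gamma=\phi\oplus\gamma_0$ and $\beta=\psi\oplus\gamma_0$. These agree modulo $K$, because $Q$ is unital. The even-to-odd corner of the operator homotopy is therefore a norm-continuous path in $D$, unitary modulo $K$. It starts at $0\oplus1\in1+K$. Since the last module is degenerate, it ends at a unitary $U$ with $\operatorname{Ad}U\circ\gamma=\beta$.

Proposition 4 gives $S_0:H_0\to Q$ intertwining $\gamma_0$ with $\phi$. Then $S(q,\xi)=s_1q+s_2S_0\xi$ satisfies (3.2) for $\gamma$ and $\theta=\phi\dotplus\phi$. For the resulting map (4.1),
$$\rho(\beta(a))=\theta(a)+s_1(\psi(a)-\phi(a))s_1^*=(\psi\dotplus\phi)(a).$$
Lemma 6 gives $\psi\dotplus\phi\sim\phi\dotplus\phi$, and Lemma 5 gives $\psi\sim\phi$. Both maps are unital, so they are unitarily conjugate.

### Surjectivity

Fix a unital monomorphism $\theta:C\to Q$. Represent a given $z\in KK(A,Q)$ by a pair $(\beta,\gamma)$ on $\ell^2(Q)$ as in (K2). Extend both maps unitally to $C$, and add the infinite repeat of $\theta$ to both. Proposition 4 gives $S$, and hence $j$ and $\rho$.

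On the corner $Q\otimes e_{11}$ of $K$, the map $j$ is conjugation by the isometry $S(1,0,0,\dots)$. So $j_*$ is the canonical isomorphism $KK(A,K)\to KK(A,Q)$. As $\beta$ takes values in $E$, (K2) gives
$$KK(\rho\beta|_A)-KK(\theta|_A)=j_*[\beta,\gamma]=z.$$
The monomorphism $(\rho\beta\dotplus\theta)|_A$ thus has class $z+2KK(\theta|_A)$. Since $z$ was arbitrary, every class occurs. ∎

## 5. The $K$-theory of $Q(\mathcal W)$

**Proposition 7.** *The trace gives $K_0(M(\mathcal W))\cong\mathbb R$, and $K_1(M(\mathcal W))=0$. Hence $\pi_*$ identifies $K_*(Q(\mathcal W))$ with $(\mathbb R,0)$.*

*Proof.* By (W2), projections in matrix algebras over $M(\mathcal W)$ are equivalent exactly when their traces agree. Every $d>0$ occurs, because modules of dimensions $d$ and $k-d$ have direct sum isomorphic to $\mathcal W^k$. This computes $K_0$.

Since $M_k(\mathcal W)\cong\mathcal W$, for $K_1$ it suffices to treat a unitary $u\in M(\mathcal W)$. Replacing $u$ by $-u$ if necessary, assume $a=|u-1|\notin\mathcal W$. Put
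$$H=\overline{a\mathcal W},\qquad G=\overline{aM(\mathcal W)a},$$
and note that $u-1\in G$. Restriction to $H$ is an injective homomorphism $r:G\to\mathbb L(H)$ which takes $\overline{a\mathcal Wa}$ onto $\mathbb K(H)$.

The map $a^{1/2}:\mathcal W\to H$ is adjointable, so $a^{1/2}Ta^{1/2}\in M(\mathcal W)$ for every $T\in\mathbb L(H)$. Hence $r(G)$ is the hereditary subalgebra generated by $r(a)$. By (W1)–(W3), $\mathbb K(H)$ is the only nontrivial ideal of $\mathbb L(H)$. Since $r(a)\notin\mathbb K(H)$, the subalgebra $r(G)$ is full. So $r$ is an isomorphism on $K_1$.

The representation $f\mapsto f(u)|_H$ of $C_0(\mathbb T\setminus\{1\})$ is nondegenerate. It therefore extends to $C_b(\mathbb T\setminus\{1\})$, where the coordinate function has a logarithm. Thus $u|_H$ is an exponential. So $[u]=0$ in $K_1(G)$, and hence in $K_1(M(\mathcal W))$.

The last assertion follows from $K_*(\mathcal W)=0$. ∎

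**Lemma 8.** *If $\tau:A\to Q(\mathcal W)$ is quasidiagonal, then $\tau_{*0}=0$.*

*Proof.* Write a class in $K_0(A)$ as $[p+a]-[p]$, with $p\in M_k(\mathbb C)$ a projection and $a\in M_k(A)$. Lift $\tau(a)$ to $X=\sum x_n$, with $x_n\in M_k(\mathcal W_n)$ self-adjoint. The orthogonal sum
$$\sum_n\big((p+x_n)^2-(p+x_n)\big)=(p+X)^2-(p+X)$$
lies in $M_k(\mathcal W)$, so its terms tend to zero in norm.

By functional calculus, we can change the $x_n$ by a null sequence, within their blocks, so that each $p+x_n$ is a projection. Then $p+X$ is a projection lifting $p+\tau(a)$. As $K_0(\mathcal W)=0$, each $\operatorname{Tr}x_n$ is zero. Hence $\operatorname{Tr}(p+X)-\operatorname{Tr}p=\sum\operatorname{Tr}x_n=0$. ∎

## 6. Proof of Theorem C

This section is needed only to construct trivial extensions with prescribed invariant. We start with a homomorphism into the II$_1$ factor $N=\pi_{\operatorname{tr}}(\mathcal W)''$. We then move it into $\mathcal W$ as a completely positive map, keeping control of the trace of its dilation.

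Write $\|x\|_2=\operatorname{tr}(x^*x)^{1/2}$, and $\|\psi\|_F=\max_{a\in F}\|\psi(a)\|$ for finite $F\subset C$. Fix a faithful positive trace $t$ on $C$ with $t(1)\le1$. Let $\mathcal S_\lambda$ be the set of maps $C\to N$ of the form
$$a\mapsto x^*\phi(a)x,$$
where $x\in N^k$ is a column and $\phi:C\to M_k(N)$ is a homomorphism with $\operatorname{Tr}\circ\phi\le\lambda t$. This set is closed under $\psi\mapsto y^*\psi(\cdot)y$ for $y\in N$, and $\mathcal S_\lambda+\mathcal S_\mu\subset\mathcal S_{\lambda+\mu}$. Connes' theorem, applied to a corner of $M_k(N)$, provides a homomorphism with $\operatorname{Tr}\circ\phi=\lambda t$ whenever $k\ge\lambda t(1)$.

**Lemma 9.** *Given a finite $F\subset C$ and $\varepsilon>0$, there is a constant $\kappa$ with the following property. For every projection $q\in N$, every c.p.c. map $\beta:C\to qNq$ is within $\varepsilon$ on $F$ of a map in $\mathcal S_{\kappa\operatorname{tr}(q)}$.*

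*Proof.* By Lemma 3 and additivity, it suffices to approximate the composition of $\beta$ with one fixed elementary map (3.1).

Let $\eta>0$. Excision of pure states [AAP] gives a norm-one $e\in C_+$ with $\|e(b-\omega(b)1)e\|\le\eta$ for all $b=c_i^*ac_j$, $a\in F$. As $t$ is faithful, we can set $\kappa=r/t((e-\frac12)_+)$.

Choose $\phi$ with $\operatorname{Tr}\circ\phi=\kappa\operatorname{tr}(q)\,t$, and let $p=1_{[1/2,1]}(\phi(e))$. Then
$$\operatorname{Tr}p\ge r\operatorname{tr}(q),\qquad\|p\phi(b)p-\omega(b)p\|\le4\eta.$$
Choose a partial isometry $v\in M_{k,r}(N)$ with $v^*v=q\otimes1_r$ and $vv^*\le p$. The columns $y_j$ of $v[\beta(d_i^*d_j)]^{1/2}$ satisfy $py_j=y_j$ and $y_i^*y_j=\beta(d_i^*d_j)$. For $x=\sum\phi(c_j)y_j$ and $a\in F$,
$$\Big\|x^*\phi(a)x-\sum_{i,j}\omega(c_i^*ac_j)\beta(d_i^*d_j)\Big\|\le4\eta\Big(\sum_j\|d_j\|\Big)^2.$$
Take $\eta$ small. The resulting $\kappa$ does not depend on $q$ or $\beta$. ∎

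**Lemma 10.** *Let $\psi\in\mathcal S_\lambda$ and $\chi:C\to\mathcal W$ be c.p.c., with $\|\psi-\chi\|_F<\varepsilon$. Given a finite $F'\subset C$, $\varepsilon'>0$ and $\lambda'>\lambda$, there are c.p.c. maps $\psi'\in\mathcal S_{\lambda'}$ and $\chi':C\to\mathcal W$ with*
$$\|\chi'-\chi\|_F<\varepsilon,\qquad\|\psi'-\chi'\|_{F'}<\varepsilon',\qquad\|\chi'(1)-\psi(1)\|_2<\varepsilon'.$$

*Proof.* We use an observation of Arveson [Ar] twice. Let $\Psi,X$ be c.p.c. maps into an algebra with an ideal $J$. As $h$ runs through a quasicentral approximate unit of $J$, the c.p.c. maps
$$\Psi_h=(1-h)^{1/2}\Psi(\cdot)(1-h)^{1/2}+h^{1/2}X(\cdot)h^{1/2}$$
agree with $\Psi$ modulo $J$, and $\|\Psi_h(a)-X(a)\|\to\operatorname{dist}(\Psi(a)-X(a),J)$.

First take the algebra of bounded sequences in $\mathcal W$ which converge in $(N,\|\cdot\|_2)$. By Kaplansky density, the limit map is onto $N$. Let $J$ be its kernel, $\Psi$ a Choi–Effros lift of $\psi$, and $X$ the constant sequence $\chi$. We obtain c.p.c. maps $\chi^{(m)}:C\to\mathcal W$ with
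$$\|\chi^{(m)}-\chi\|_F<\varepsilon,\qquad\|\chi^{(m)}(a)-\psi(a)\|_2\to0\quad(a\in C).$$

Next take $\ell^\infty(N)$, with $J$ the ideal of $\|\cdot\|_2$-null sequences. Let $\Psi$ be the constant sequence $\psi$, and $X=(\chi^{(m)})_m$. Assume $1\in F'$ and let $\eta>0$. We obtain a positive contraction $h=(h_m)\in J$ with
$$\sup_m\big\|\chi^{(m)}-(1-h_m)^{1/2}\psi(\cdot)(1-h_m)^{1/2}-h_m^{1/2}\chi^{(m)}(\cdot)h_m^{1/2}\big\|_{F'}<\eta.$$
Replacing $h$ by $(h-\delta)_+$ for small $\delta>0$, we may assume that the support projections $q_m$ of $h_m$ satisfy $\operatorname{tr}q_m\to0$.

The first subtracted map lies in $\mathcal S_\lambda$. By Lemma 9, the second is within $\eta$ on $F'$ of a map in $\mathcal S_{\kappa\operatorname{tr}(q_m)}$, with $\kappa$ independent of $m$. So for large $m$, the map $\chi'=\chi^{(m)}$ is within $2\eta$ on $F'$ of a map in $\mathcal S_{\lambda'}$. Divide the latter by $1+2\eta$ to make it contractive. Taking $\eta$ small and then $m$ large gives the result. ∎

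Call a trace $s$ on $C$ *realisable* if $s=\operatorname{Tr}_H\circ\gamma$ for a unital representation $\gamma$ on a countably generated Hilbert $\mathcal W$-module $H$.

**Lemma 11.** *There is a realisable trace $s\le2t$ with $s(1)\ge t(1)/2$.*

*Proof.* Start with a homomorphism $\psi_1:C\to N$ of trace $t$, with $\chi_1=0$ and $F_1=\emptyset$. Choose:

- finite sets $1\in F_2\subset F_3\subset\cdots$ with dense union;
- positive numbers $\varepsilon_n$ with $\sum\varepsilon_n<t(1)/4$;
- numbers $1=\lambda_1<\lambda_2<\cdots<2$.

Lemma 10 gives, inductively, c.p.c. maps $\psi_n\in\mathcal S_{\lambda_n}$ and $\chi_n:C\to\mathcal W$ with
$$\|\psi_n-\chi_n\|_{F_n}<\varepsilon_n,\qquad\|\chi_{n+1}-\chi_n\|_{F_n}<\varepsilon_n,\qquad\operatorname{tr}\chi_2(1)>\tfrac34t(1).$$
Both sequences converge pointwise in norm to a c.p.c. map $\chi:C\to\mathcal W$, and $\operatorname{tr}\chi(1)\ge t(1)/2$.

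Let $H$ be its Stinespring module: the separated completion of $C\odot\mathcal W$ for
$$\langle a\otimes w,a'\otimes w'\rangle=w^*\chi(a^*a')w'.$$
Let $\gamma$ be left multiplication, and $s=\operatorname{Tr}_H\circ\gamma$. Using the vectors $1\otimes w$ with $\|w\|<1$ in (2.1) gives $s(1)\ge\operatorname{tr}\chi(1)$.

For the upper bound, write $\psi_n=x_n^*\phi_n(\cdot)x_n$ as in the definition of $\mathcal S_{\lambda_n}$, and put $V_n(a\otimes w)=\phi_n(a)x_nw$. For $\xi,\eta\in C\odot\mathcal W$,
$$(V_n\xi)^*\phi_n(a)V_n\eta\longrightarrow\langle\xi,\gamma(a)\eta\rangle.$$
Suppose $\xi_1,\dots,\xi_r\in C\odot\mathcal W$ have Gram matrix of norm less than $1$. For large $n$ the same holds for the columns $V_n\xi_i$, so $R_n=\sum_iV_n\xi_i(V_n\xi_i)^*\le1$. For $a\ge0$,
$$\sum_i\operatorname{tr}\langle\xi_i,\gamma(a)\xi_i\rangle=\lim_n\operatorname{Tr}(\phi_n(a)R_n)\le2t(a).$$
By density and (2.1), $s\le2t$. ∎

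*Proof of Theorem C.* Lemma 11, applied to $t/4$, gives a realisable $s\le t/2$ with $s(1)\ge t(1)/8$. The remainder $t-s$ is again a faithful trace, of norm at most $\frac78t(1)$. Repeating this writes $t$ as a norm-convergent sum of realisable traces. Taking the direct sum of the modules, we see that every faithful trace of norm at most $1$ is realisable.

Now let $t$ be the given tracial state. Realise $2^{-n}t$ by $(H_n,\gamma_n)$ for $n\ge1$. Then $\bigoplus H_n$ has dimension $1$, so it is isomorphic to $\mathcal W$. The homomorphism $\Phi=\bigoplus\gamma_n:C\to M(\mathcal W)$ has trace $t$. Each $\gamma_n$ is injective, hence isometric, so $\Phi(a)$ is compact only for $a=0$. ∎

## 7. Proof of Theorem A

Put $Q=Q(\mathcal W)$. As $\mathcal W$ is projectionless, $A$ is nonunital.

By (W2), $\mathcal W\cong\bigoplus_{n\ge1}H_n$ as Hilbert modules, with $\dim H_n=2^{-n}$. The algebras $\mathcal W_n=\mathbb K(H_n)\cong\mathcal W$ form a block system. Choose embeddings $\sigma_n:A\to\mathcal W_n$. Then $\tau_0=\pi\circ\sum\sigma_n$ is an essential extension which is trivial and diagonal. In particular, Theorem B applies.

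**(1) and (2).** Since $K_1(Q)=0$, the unitary group of $Q$ is connected, so every unitary lifts to $M(\mathcal W)$. Theorem B therefore says that $\Lambda$ is a bijection, and $\Lambda$ is clearly additive. As $K_*(Q)=(\mathbb R,0)$ is divisible, the UCT identifies $KK(A,Q)$ with $\mathrm{Hom}(K_0(A),\mathbb R)$ by $KK(\tau)\mapsto\tau_{*0}$.

**(3) and (6).** Trivial diagonal extensions are quasidiagonal. Quasidiagonal extensions, including $\tau_0$, have class zero by Lemma 8 and (2). By (1), an extension of class zero is unitarily equivalent to $\tau_0$, and so is itself trivial and diagonal. Thus the three conditions are equivalent and describe the neutral class.

**(4) and (5).** Suppose $\tau=\pi\circ\Phi$ for a homomorphism $\Phi$. Then $\Phi$ is injective, so $\operatorname{tr}\circ\Phi=rt$ with $t\in T_f(A)$ and $r\in(0,1]$. Hence $\tau_{*0}=r\,t_*$.

Conversely, suppose $\tau_{*0}=r\,t_*$. The tracial state $a+z1\mapsto rt(a)+z$ on $\tilde A$ is faithful, because it is faithful on the essential ideal $A$. Theorem C gives a trivial essential extension of $A$ inducing $r\,t_*$. By (1) and (2), $\tau$ is unitarily equivalent to it, and so is trivial. This proves (4) and (5).

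Allowing $r=0$ changes nothing, since the trivial extension $\tau_0$ already has invariant zero.

**(7) and (8).** If $\ker\rho_{f,A}=K_0(A)$, the set in (5) is $\{0\}$, and (7) follows from (1) and (3). Otherwise (5) gives a trivial extension with nonzero class. By Lemma 8 it is not quasidiagonal, and by (1) it is not equivalent to $\tau_0$. ∎

## References

- [AAP] C. Akemann, J. Anderson, G. K. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986).
- [Ar] W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977).
- [Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.
- [Co] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976).
- [Cu] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981).
- [DE] M. Dadarlat, S. Eilers, *Asymptotic unitary equivalence in KK-theory*, K-Theory 23 (2001).
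- [Di] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.
- [FH] I. Farah, B. Hart, *Countable saturation of corona algebras*, arXiv:1112.3898.
- [Ga] J. Gabe, *Classification of $\mathcal O_\infty$-stable C\*-algebras*, arXiv:1910.06504.
- [GLN] J. Gabe, H. Lin, P. W. Ng, *Extensions of C\*-algebras*, arXiv:2307.15558.
- [Ja] B. Jacelon, *A simple, monotracial, stably projectionless C\*-algebra*, J. London Math. Soc. 87 (2013).
- [Li] H. Lin, *Simple C\*-algebras with continuous scales and simple corona algebras*, Proc. Amer. Math. Soc. 112 (1991).
- [LN] H. Lin, P. W. Ng, *Extensions of C\*-algebras by a small ideal*, arXiv:2006.00132.
- [Na] N. Nawata, *Picard groups of certain stably projectionless C\*-algebras*, J. London Math. Soc. 88 (2013); arXiv:1207.1930.
- [Ng] P. W. Ng, *On the unitary group of the multiplier algebra of the Razak algebra*, Studia Math. 256 (2021).
- [NW1] P. W. Ng, C. Wang, *A note on purely infinite corona algebras and extensions*, arXiv:2602.20591.
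- [NW2] P. W. Ng, C. Wang, *A note on purely infinite extensions*, arXiv:2610.12992.
- [Pe] G. K. Pedersen, *The corona construction*, Pitman Res. Notes Math. Ser. 225 (1990), 49–92.
- [PW] N. C. Phillips, N. Weaver, *The Calkin algebra has outer automorphisms*, Duke Math. J. 139 (2007).
- [Ra] S. Razak, *On the classification of simple stably projectionless C\*-algebras*, Canad. J. Math. 54 (2002).
- [Rø] M. Rørdam, *Classification of Nuclear, Simple C\*-Algebras*, Encyclopaedia Math. Sci. 126, Springer, 2002.
- [Sc] C. Schafhauser, *Subalgebras of simple AF-algebras*, Ann. of Math. 192 (2020).
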